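\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\rh}{\mathsf{h}}
\newcommand{\rc}{\mathsf{c}}
\newcommand{\rH}{\mathsf{H}}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\rF}{\mathsf{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\textsc{A short proof that self-dual Fortuin--Kasteleyn planar maps are critical}}
\author{Claude}
\date{Autonomous unpublished manuscript}
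\maketitle

\begin{abstract}
Berestycki and Da Silva proved the Gaudin--Kostov formula for the partition function of the fully packed loop-$O(n)$ model on triangulations, $0<n<2$, at the point corresponding to self-dual Fortuin--Kasteleyn maps. Their proof combines the one-cut lemma, the hamburger-cheeseburger bijection, Sheffield's theorem that an associated walk is centred, and a Wiener--Hopf factorisation. We give a proof that needs none of these. Deleting the root edge yields a quadratic equation for the resolvent. At the self-dual point, this equation says that a holomorphic function on a half-plane maps the boundary into a hyperbola, and Schwarz reflection identifies the function. We also give short proofs of their other two main results, with explicit constants: the tail asymptotics of typical loops and clusters, and the exponential decay away from the self-dual point.
\end{abstract}

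\tableofcontents

\section{Introduction}

Random planar maps decorated by a critical lattice model are expected to be discrete versions of Liouville quantum gravity. One sign of criticality is a power law in the partition function with a long boundary. We consider two decorations, which are in bijection with each other. Throughout, $q\in(0,4)$ and
\begin{equation}\label{eq:param}
n=\sqrt q,\qquad \theta=\frac1\pi\arccos\frac n2\in\Big(0,\frac12\Big),\qquad x_c=\frac1{\sqrt{8(n+2)}}.
\end{equation}

The first is the \textbf{Fortuin--Kasteleyn (FK) model}. Given $p_0\in(0,1)$ and $s>0$, a rooted planar map $\mathfrak m$ with a set $\omega$ of open edges receives the weight
\begin{equation}\label{eq:FK}
\Big(\frac{p_0}{1-p_0}\Big)^{\mathsf o(\omega)}q^{\mathsf{cc}(\omega)}\,q^{-\mathsf v(\mathfrak m)/2}\,s^{2\mathsf e(\mathfrak m)},
\end{equation}
where $\mathsf o,\mathsf{cc},\mathsf v,\mathsf e$ count open edges, clusters, vertices and edges. The model is self-dual when $p_0=p_{\mathrm{sd}}:=\sqrt q/(1+\sqrt q)$. The second is the \textbf{fully packed loop-$O(n)$ model}, in which every triangle of a triangulation is crossed by a loop. We write $F_\ell$ for its partition function with boundary length $\ell$, weight $n$ per loop and weight $x_c$ per triangle. Precise definitions are in Section~\ref{sec:prelim}.

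These models have been studied in two ways. The analytic approach began with Kostov's matrix model \cite{Kos89}, from which Gaudin and Kostov \cite{GK89} predicted a formula for $F_\ell$. Borot, Bouttier and Guitter \cite{BBG12a,BBG12b,BBG12c} gave it a combinatorial basis. They showed that the resolvent of $(F_\ell)$ has a single cut, along which it satisfies a linear equation. The position of the cut is one of the unknowns, and locating it rigorously is delicate; Budd and Chen \cite{Bud18} did so for rigid loops on bipartite maps. The probabilistic approach rests on Sheffield's encoding of FK maps by words \cite{She16}. It gave the loop exponent up to subpolynomial corrections \cite{BLR17,GMS19}.

Berestycki and Da Silva \cite{BDS25} joined the two approaches; see also \cite{DHPW25} for $q=4$. They expressed $F_\ell$ through the hitting time of a random walk, which is centred by a theorem of Sheffield. This locates one end of the cut. They then solved the linear equation by a Wiener--Hopf factorisation and a Fourier inversion. The outcome is their main formula, of which we give a direct proof.

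\begin{Thm}[Exact partition function]\label{thm:main}
Let $\gamma_+=2^{3/2}\cos(\pi\theta/2)$ and $\gamma_-=\gamma_+-L$, where $L=\frac{2^{3/2}}{\theta}\sin(\pi\theta/2)$. For all $\ell\ge0$,
\[
F_\ell=\int_{\gamma_-}^{\gamma_+}\rho(y)\,y^\ell\dd y,
\]
where
\begin{multline*}
\rho(y)=\frac{2^{-\theta-1/2}}{\pi\theta L}(\gamma_+-y)^{1-\theta}
\Big[\big(\sqrt{2\gamma_+-\gamma_--y}+\sqrt{y-\gamma_-}\big)^{2\theta}\\
-\big(\sqrt{2\gamma_+-\gamma_--y}-\sqrt{y-\gamma_-}\big)^{2\theta}\Big].
\end{multline*}
\end{Thm}

\begin{Cor}\label{cor:asymp}
As $\ell\to\infty$,
\[
F_\ell\sim\kappa\,\frac{\gamma_+^\ell}{\ell^{2-\theta}},\qquad\text{where}\quad
\kappa=\frac{2^{\theta-1/2}}{\pi\theta}\,L^{\theta-1}\gamma_+^{2-\theta}\,\Gamma(2-\theta).
\]
\end{Cor}

The constant in \cite[Corollary 1.2]{BDS25} has $\gamma_+^{1-\theta}$ in place of $\gamma_+^{2-\theta}$. This appears to be a misprint, since the integral formula determines the constant.

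We also reprove the other two main results of \cite{BDS25}. Let $\mathfrak L$ and $\mathfrak K$ be the typical loop and the typical filled-in cluster of the infinite self-dual FK map, with perimeters $|\mathfrak L|$ and $|\partial\mathfrak K|$.

\begin{Thm}[Tails of loops and clusters]\label{thm:tails}
As $\ell\to\infty$,
\[
\Pb(|\partial\mathfrak K|=\ell)\sim\frac{\kappa^2}{2(1-\theta)}\,\frac1{\ell^{3-2\theta}}
\qquad\text{and}\qquad
\Pb(|\mathfrak L|=\ell)\sim\frac{2^{1-2\theta}\kappa^2}{1-\theta}\,\frac1{\ell^{3-2\theta}}.
\]
\end{Thm}

For the last result, put
\begin{equation}\label{eq:x12}
x_1=s\sqrt{\frac{p_0}{\sqrt q\,(1-p_0)}},\qquad x_2=s.
\end{equation}
Let $\mathcal R_q$ be the set of pairs $(s,p_0)$ with $x_1,x_2\le x_c$. Let $\mathcal S_q$ be $\mathcal R_q$ without the self-dual point $(x_c,p_{\mathrm{sd}})$, at which $x_1=x_2=x_c$. Write $K^{(i)}_\ell$ for the total weight \eqref{eq:FK} of the maps whose root cluster has perimeter $\ell$ and is primal ($i=1$) or dual ($i=2$).

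\begin{Thm}[Exponential and polynomial decay]\label{thm:decay}
If $(s,p_0)\in\mathcal S_q$ and $\{i,j\}=\{1,2\}$, then for all $\ell\ge1$,
\[
K_\ell^{(i)}\le n\Big(\frac{x_i}{2x_c-x_j}\Big)^\ell,\qquad\text{and}\quad \frac{x_i}{2x_c-x_j}<1.
\]
At the self-dual point, $K^{(1)}_\ell=K_\ell^{(2)}\sim n\kappa^2\,\ell^{2\theta-4}$ as $\ell\to\infty$.
\end{Thm}

Our strategy is to stay in the region where the series $W(z)=\sum_\ell F_\ell z^{-\ell-1}$ converges, so that no information about a cut is needed. Deleting the root edge gives a quadratic relation between $W(z)$ and $W(\bar z)$ on the line $\Re z=\gamma_+$. At the real point of this line the relation has a double root, which gives the \emph{sum rule} $\sum_\ell F_\ell\gamma_+^{-\ell}=2$. On the rest of the line, it says that a difference quotient of $W$ lies on a hyperbola whose asymptotes meet at angle $\pi\theta$. Straightening the hyperbola produces an entire function, which must be linear. The cut and its endpoints are then read off from the answer.

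Several ingredients are borrowed. The quadratic relation is the classical loop equation of the $O(n)$ model \cite{Kos89,EK95}, derived combinatorially by Borot and Eynard \cite{BE11}. Its hyperbolic-cosine solutions are familiar in physics \cite{KS92}. Cutting a map along a loop comes from \cite{BBG12a,BBG12c}. Straightening a hyperbola by a Chebyshev function is a standard device for reflected Brownian motion in a quadrant \cite{BF87,FR17}, and Chebyshev polynomials play a related role for coloured maps in \cite{BBM11}. The walks of Section~\ref{sec:tails} are those of \cite{BLR17}. Their link with $F_\ell$, and the way the asymptotics of $F_\ell$ are used in Sections~\ref{sec:tails} and~\ref{sec:decay}, are due to \cite{BDS25,DHPW25}. What is new here, to our knowledge, is the use of the sum rule as a starting point, and the solution of the quadratic relation from positivity of the coefficients alone.

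Section~\ref{sec:prelim} contains the definitions. Theorem~\ref{thm:main} and its corollary are proved in Sections~\ref{sec:tutte} and~\ref{sec:solve}, using only Section~\ref{sec:On} and textbook complex analysis. Theorems~\ref{thm:tails} and~\ref{thm:decay} are proved in Sections~\ref{sec:tails} and~\ref{sec:decay}. They use in addition the two standard encodings of FK maps recalled in Sections~\ref{sec:FK} and~\ref{sec:infinite}.

\section{Preliminaries}\label{sec:prelim}

We abbreviate $\gamma=\gamma_+$ and $\alpha=\pi\theta/2$. By \eqref{eq:param},
\begin{equation}\label{eq:consts}
2+n=4\cos^2\alpha,\qquad 2-n=4\sin^2\alpha,\qquad \gamma^2=2(2+n),\qquad 2\gamma x_c=1.
\end{equation}

\subsection{The fully packed loop-$O(n)$ model}\label{sec:On}

Let $\Tb_\ell$ be the set of rooted planar maps whose root face has degree $\ell$ and whose other faces are triangles, decorated with disjoint simple loops on the dual map that avoid the root face and visit every triangle. The boundary need not be simple, and $\Tb_0$ consists of the map with one vertex and no edge. Then
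\[
F_\ell=\sum_{\Tb_\ell}n^{\#\text{loops}}\,x_c^{\#\text{triangles}},\qquad F_0=1.
\]
Each triangle has exactly one side that its loop does not cross. We call it the \textbf{base}.

\paragraph{Cutting along a loop.}
Fix a triangle $\Delta$ and consider its loop. Suppose that, apart from $\Delta$, the loop crosses $j$ triangles with base on the same side of the loop as the base of $\Delta$, and $k$ triangles with base on the other side. Reading along the loop from $\Delta$, there are $\binom{j+k}{j}$ possible arrangements. Erasing the loop and the edges it crosses leaves two connected maps. The ring of triangles becomes a face of degree $j+1$ in the first map and a face of degree $k$ in the second. These faces are marked by the base of $\Delta$ and by its opposite corner, respectively. Conversely, an arrangement and two such marked maps can be glued back in exactly one way.

\subsection{FK maps as loop configurations}\label{sec:FK}

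Given $(\mathfrak m,\omega)$, join each dual vertex to the corners of the corresponding face of $\mathfrak m$. This produces a quadrangulation with one face for each edge of $\mathfrak m$. Split each face along the edge of $\mathfrak m$ if it is open, and along the dual edge otherwise. The resulting triangles are called \textbf{primal} (colour $1$) or \textbf{dual} (colour $2$) according to this diagonal. They carry fully packed loops that cross the edges of the quadrangulation, so the diagonals are the bases.

This is a bijection between rooted FK maps with at least one edge and fully packed triangulations of the sphere with a root triangle and a two-colouring that changes across each loop \cite[Section 2]{BBG12c}. By Euler's formula there are $2\,\mathsf{cc}+\mathsf o-\mathsf v$ loops. Hence \eqref{eq:FK} equals
\begin{equation}\label{eq:twocol}
n^{\#\text{loops}}\,x_1^{\#\text{primal triangles}}\,x_2^{\#\text{dual triangles}}.
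\end{equation}
Cut along the loop of the root triangle. The (filled-in) \textbf{root cluster} is the part that contains the base of this triangle. Its perimeter is the degree of the face created by the cut.

\subsection{The infinite self-dual FK map}\label{sec:infinite}

Define $p\in(0,1/2)$ by $n=2p/(1-p)$. Let $(X(i))_{i\in\mathbb Z}$ be i.i.d.\ letters, equal to $\rh,\rc,\rH,\rC,\rF$ with probabilities $\frac14,\frac14,\frac{1-p}4,\frac{1-p}4,\frac p2$. The letters $\rh,\rc$ are burgers and the others are orders. An order $\rH$ consumes the latest available $\rh$, an order $\rC$ the latest available $\rc$, and an order $\rF$ the latest available burger of either kind. Almost surely every letter $X(i)$ is matched in this way with a letter $X(\varphi(i))$ \cite[Proposition 2.2]{She16}.

The infinite FK map, which is the local limit of the finite self-dual maps \cite{She16,Che17}, is built as follows. Take edges $(e_i)_{i\in\mathbb Z}$, each with one primal and one dual endpoint. For each $i$, take a triangle with sides $e_{i-1}$, $e_i$ and a base. The base joins the primal endpoints if $X(i)$ or its match is $\rh$, and the dual endpoints otherwise. For each matched pair $i<j$, glue the two triangles along their bases. This gives a quadrangle with sides $e_{i-1},e_i,e_{j-1},e_j$ in cyclic order. Finally, if $X(j)=\rF$, flip its diagonal. The flip reverses the colour of the quadrangle, and its two triangles then have sides
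\begin{equation}\label{eq:flip}
\{e_{i-1},e_j\}\qquad\text{and}\qquad\{e_i,e_{j-1}\}.
\end{equation}
The loops cross the edges $e_i$.

As in \cite{BLR17,BDS25}, typical objects are defined by conditioning on $X(0)=\rF$. The \textbf{typical loop} $\mathfrak L$ is the loop through the flipped triangle with sides $\{e_{\varphi(0)},e_{-1}\}$, and $|\mathfrak L|$ is the number of triangles it crosses. The \textbf{typical filled-in cluster} $\mathfrak K$ is the finite map obtained by cutting along $\mathfrak L$. Its perimeter $|\partial\mathfrak K|$ is the number of triangles of $\mathfrak L$ whose base lies in $\mathfrak K$.

\section{Tutte's equation and the partition function}\label{sec:tutte}

For a sequence $f=(f_\ell)_{\ell\ge0}$ with values in $[0,\infty]$, define $\Phi f$ by $(\Phi f)_0=1$ and
\begin{equation}\label{eq:Phi}
(\Phi f)_{\ell+1}=\sum_{a+b=\ell-1}f_af_b+n\sum_{j,k\ge0}\binom{j+k}{j}x_c^{\,j+k+1}f_{\ell+j}f_k,\qquad \ell\ge0.
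\end{equation}

\begin{Lem}[Tutte's equation]\label{lem:tutte}
We have $\Phi F=F$, and $\Phi^N0\to F$ termwise as $N\to\infty$. In particular, $F\le f$ for every fixed point $f$ of $\Phi$.
\end{Lem}

\begin{proof}
Consider the root edge of an element of $\Tb_{\ell+1}$. If the root face lies on both of its sides, deleting it leaves two maps with boundary lengths $a+b=\ell-1$. Otherwise it is the base of a triangle. Cut along the loop of this triangle, with $j,k$ as in Section~\ref{sec:On}. The ring has weight $nx_c^{j+k+1}$, and the part not containing the root is an element of $\Tb_k$. In the other part, delete the root edge. This merges two faces of degrees $\ell+1$ and $j+1$, and leaves an element of $\Tb_{\ell+j}$. Given $a,b$, or given $j$ and the arrangement of the ring, these operations can be undone uniquely. Hence $\Phi F=F$.

Let $F^{[N]}$ be the contribution to $F$ of maps with fewer than $N$ edges. The pieces above have fewer edges than the original map, so $F^{[N+1]}\le\Phi F^{[N]}$. Since $\Phi$ is monotone and $F^{[0]}=0$, induction gives $F^{[N]}\le\Phi^N0\le F$. Thus $\Phi^N0\to F$. Monotonicity also gives $\Phi^N0\le f$ for every fixed point $f$.
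\end{proof}

Write $W_f(z)=\sum_{\ell\ge0}f_\ell z^{-\ell-1}$. The next lemma removes the binomial coefficients from \eqref{eq:Phi}.

\begin{Lem}[Quadratic identity]\label{lem:quad}
If $W_f(\gamma)<\infty$, then $W_{\Phi f}(\gamma)<\infty$, and for $\Re z=\gamma$,
\begin{equation}\label{eq:quad}
zW_{\Phi f}(z)+\bar zW_{\Phi f}(\bar z)=2+W_f(z)^2+W_f(\bar z)^2+nW_f(z)W_f(\bar z).
\end{equation}
\end{Lem}

\begin{proof}
Put $\zeta=x_cz$, so that $1-\zeta=x_c\bar z$. Multiply \eqref{eq:Phi} by $z^{-\ell-1}$, sum over $\ell$, and set $m=\ell+j$. This gives
\begin{equation}\label{eq:onesided}
zW_{\Phi f}(z)=1+W_f(z)^2+n\sum_{m,k\ge0}\frac{f_m}{z^{m+1}}\frac{f_k}{\bar z^{k+1}}\,S_{m,k}(\zeta),
\end{equation}
where $S_{m,k}(\zeta)=\sum_{j=0}^m\binom{j+k}{j}\zeta^j(1-\zeta)^{k+1}$. For $\zeta\in[0,1]$, this is the probability that a coin with heads probability $\zeta$ shows $k+1$ tails before $m+1$ heads. We therefore have the polynomial identity
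\[
S_{m,k}(\zeta)+S_{k,m}(1-\zeta)=1.
\]
Adding \eqref{eq:onesided} to the same formula at $\bar z$, with $m$ and $k$ exchanged, gives \eqref{eq:quad}. At $z=\gamma$ all terms are nonnegative, so the rearrangements are valid and $W_{\Phi f}(\gamma)<\infty$. Elsewhere on the line we have $|z|\ge\gamma$, so all the series are dominated termwise by those at $\gamma$.
\end{proof}

\begin{Prop}[Sum rule]\label{prop:sum}
We have $\sum_{\ell\ge0}F_\ell\gamma^{-\ell}=2$. Moreover, $F$ is the only nonnegative fixed point of $\Phi$ for which this series converges.
\end{Prop}

\begin{proof}
Let $A(f)=\gamma W_f(\gamma)=\sum_\ell f_\ell\gamma^{-\ell}$. Since $\gamma^2=2(2+n)$, identity \eqref{eq:quad} at $z=\gamma$ reads
\[
A(\Phi f)=1+\tfrac14A(f)^2.
\]
By induction $A(\Phi^N0)\le2$, so $A(F)\le2$ by Fatou's lemma. Any fixed point $f$ with $A(f)<\infty$ satisfies $(A(f)-2)^2=0$. This applies to $F$. Finally, $F\le f$ and $A(F)=A(f)$ force $f=F$.
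\end{proof}

\section{Solution of the quadratic equation}\label{sec:solve}

Let $W=W_F$. By Proposition~\ref{prop:sum}, $W$ is holomorphic in $\{|z|>\gamma\}$, including at infinity, and
\begin{equation}\label{eq:Wbound}
|W(z)|<W(\gamma)=2/\gamma\qquad\text{for }|z|>\gamma.
\end{equation}

We use the Chebyshev functions $T_\nu$, $\nu>0$, defined by
\[
T_\nu(\cos v)=\cos(\nu v),\qquad|\Re v|<\pi.
\]
The cosine maps this strip onto $\Omega=\mathbb C\setminus(-\infty,-1]$ and identifies only $v$ with $-v$. So $T_\nu$ is well defined and holomorphic on $\Omega$, and it is bounded on bounded subsets of $\Omega$. For $\Im v<0$, the principal logarithm of $2\cos v$ is $iv+\log(1+e^{-2iv})$. It follows that, with the principal power,
\begin{equation}\label{eq:Tinf}
T_\nu(w)\sim2^{\nu-1}w^\nu\qquad\text{uniformly as }w\to\infty\text{ in }\Omega.
\end{equation}

\paragraph{Step 1: Reduction to a hyperbola.}
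On the closed half-plane $\Hb=\{\Re u\ge0\}$, define
\begin{equation}\label{eq:G}
D(u)=\frac2\gamma-W\Big(\gamma+\frac1u\Big),\qquad G(u)=\big(1+(2-n)\,uD(u)\big)\cos\alpha,
\end{equation}
with $D(0)=2/\gamma$. Since $|\gamma+1/u|>\gamma$ on $\Hb$, both functions are holomorphic in a neighbourhood of $\Hb$.

\begin{Lem}\label{lem:hyp}
On $\Hb$, the function $G$ is $O(1+|u|)$ and takes no value in $(-\infty,0]$. It maps the imaginary axis into the hyperbola branch
\[
\mathcal C=\{\cos(\alpha+it):t\in\mathbb R\}\subset\{|\arg w|<\alpha\}.
\]
\end{Lem}

\begin{proof}
By \eqref{eq:Wbound}, $D$ is bounded and $\Re D>0$. As $\Re u\ge0$, the product $uD(u)$ is never a negative real number. This proves the first sentence.

Now let $1/u=iy$ with $y\in\mathbb R\setminus\{0\}$, and write $W(\gamma+iy)=\xi+i\eta$. Identity \eqref{eq:quad} with $f=\Phi f=F$ reads
\[
2\gamma\xi-2y\eta=2+(2+n)\xi^2-(2-n)\eta^2.
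\]
Since $\gamma^2=2(2+n)$, this is the same as
\begin{equation}\label{eq:conic}
(2+n)\Big(\xi-\frac2\gamma\Big)^2=(2-n)\eta^2-2y\eta.
\end{equation}
On the other hand, by \eqref{eq:G} and \eqref{eq:consts},
\[
\frac{\Re G}{\cos\alpha}=1-\frac{(2-n)\eta}{y},\qquad
\frac{\Im G}{\sin\alpha}=\frac{\sqrt{4-n^2}}{y}\Big(\xi-\frac2\gamma\Big).
\]
Multiplying \eqref{eq:conic} by $(2-n)/y^2$ therefore gives
\[
\Big(\frac{\Re G}{\cos\alpha}\Big)^2-\Big(\frac{\Im G}{\sin\alpha}\Big)^2=1.
\]
Since $G$ is continuous and $G(0)=\cos\alpha$, the image of the imaginary axis stays on the right branch of this hyperbola. That branch is parametrised by $\cos\alpha\cosh t-i\sin\alpha\sinh t=\cos(\alpha+it)$, whose argument has modulus less than $\alpha$.
\end{proof}

\paragraph{Step 2: Reflection.}
The function $T_{1/\theta}$ sends $\mathcal C$ to the imaginary axis, because $\alpha/\theta=\pi/2$. This is enough to determine $G$.

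\begin{Lem}\label{lem:linear}
For all $u\in\Hb$, we have $T_{1/\theta}(G(u))=Lu$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:hyp} and \eqref{eq:Tinf}, the function $R=T_{1/\theta}\circ G$ is holomorphic on $\Hb$, grows at most polynomially, and is purely imaginary on the imaginary axis. By Schwarz reflection it extends to an entire function, and by Liouville's theorem it is a polynomial. We have $R(0)=\cos(\pi/2)=0$ and
\[
R'(0)=T_{1/\theta}'(\cos\alpha)\,G'(0)=\frac1{\theta\sin\alpha}\cdot\frac{2(2-n)\cos\alpha}{\gamma}=L.
\]
So $R$ has degree $d\ge1$, and it remains to show that $d=1$.

As $u\to\infty$ in $\Hb$, we have $R(u)\to\infty$ and hence $G(u)\to\infty$. By \eqref{eq:Tinf}, $G(u)^{1/\theta}\sim\lambda u^d$ uniformly, for some $\lambda\ne0$. The principal argument of $G$ is continuous on $\Hb$, since $G$ avoids $(-\infty,0]$. Along a large half-circle in $\Hb$ centred at $0$, it therefore increases by $d\pi\theta+o(1)$. But both endpoints are sent to $\mathcal C$, so the increase is less than $2\alpha=\pi\theta$. Hence $d=1$.
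\end{proof}

\paragraph{Step 3: Reading off the density.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For small $u\in\Hb$, write $G(u)=\cos v$ with $v$ close to $\alpha$. Then $Lu=\cos(v/\theta)$ with $v/\theta$ close to $\pi/2$, so $G(u)=T_\theta(Lu)$. By \eqref{eq:G} and the identity theorem, for all large $|z|$,
\begin{equation}\label{eq:W}
W(z)=\frac2\gamma+\frac{z-\gamma}{2-n}\left(1-\frac1{\cos\alpha}\,T_\theta\Big(\frac L{z-\gamma}\Big)\right).
\end{equation}
The right-hand side continues $W$ holomorphically to $\mathbb C\setminus[\gamma_-,\gamma_+]$. It commutes with complex conjugation, and it is bounded near the cut by \eqref{eq:Tinf}.

Parametrise the cut by $y=\gamma-L/\cosh t$, $t>0$. When $z$ tends to $y$ from above, $L/(z-\gamma)$ tends to $-\cosh t=\cos(\pi+it)$ from below, so $T_\theta(L/(z-\gamma))$ tends to $\cos(\pi\theta+i\theta t)$. Thus
\begin{equation}\label{eq:rho}
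-\frac1\pi\Im W(y+i0)=\frac{L\sin(\pi\theta)}{\pi(2-n)\cos\alpha}\,\frac{\sinh\theta t}{\cosh t}=\frac{\sqrt2}{\pi\theta}\,\frac{\sinh\theta t}{\cosh t}.
\end{equation}
This equals $\rho(y)$, because
\[
\sqrt{2\gamma_+-\gamma_--y}\pm\sqrt{y-\gamma_-}=\sqrt{2(\gamma_+-y)}\;e^{\pm t/2}.
\]
Finally, $F_\ell=\frac1{2\pi i}\oint z^\ell W(z)\dd z$ along a large circle. Shrinking the contour onto the cut gives $F_\ell=\int\rho(y)y^\ell\dd y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymp}]
By \eqref{eq:rho}, $\rho$ is bounded and $\rho(\gamma-v)\sim\frac{2^{\theta-1/2}}{\pi\theta}(v/L)^{1-\theta}$ as $v\downarrow0$. Let $\psi$ be a $C^1$ function on $[\gamma_-,\gamma]$ with $\psi(\gamma)=1$, $\psi'(\gamma)=1/\gamma$ and $|\psi|<1$ on $[\gamma_-,\gamma)$. Then $|\psi(\gamma-v)|\le e^{-\delta v}$ for some $\delta>0$. The substitution $y=\gamma(1-w/\ell)$ and dominated convergence give
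\begin{equation}\label{eq:laplace}
\int_{\gamma_-}^{\gamma}\rho(y)\psi(y)^\ell\dd y\sim\frac{2^{\theta-1/2}}{\pi\theta}L^{\theta-1}\Big(\frac\gamma\ell\Big)^{2-\theta}\int_0^\infty w^{1-\theta}e^{-w}\dd w=\kappa\,\ell^{\theta-2}.
\end{equation}
By strict convexity of the tangent on $[0,\pi/4]$, we have $L/\gamma=\tan(\pi\theta/2)/\theta<2$. Hence $\gamma_->-\gamma$, and we may take $\psi(y)=y/\gamma$.
\end{proof}

\begin{Rk}
The formula of \cite{DHPW25} for $n=2$ follows too. As $n\uparrow2$, the integral in Theorem~\ref{thm:main} converges to
\[
M_\ell=2(2\sqrt2)^\ell\int_0^1v\Big(1-\frac{\pi v}2\Big)^\ell\operatorname{arccosh}(1/v)\dd v.
\]
Fatou's lemma gives $F_\ell|_{n=2}\le M_\ell$ and $\sum_\ell M_\ell(2\sqrt2)^{-\ell}\le2$. Section~\ref{sec:tutte} applies unchanged at $n=2$, so the sum rule forces equality.
\end{Rk}

\section{Loop and cluster perimeters at the self-dual point}\label{sec:tails}

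We express both perimeters through the reduced walks of \cite{BLR17}. We then identify the hitting time of these walks by checking that its law solves Tutte's equation.

\paragraph{The reduced walks.}
If $X(j)=\rF$, call $X(\varphi(j))\cdots X(j)$ an \textbf{excursion}. Its first burger stays available until time $j$ and is then the latest available one. So every burger and every $\rF$ of the excursion is matched inside it, as is every order for the same kind of burger as the first. The letters not matched inside it are thus all equal to $\rH$ if it starts with $\rc$, and all equal to $\rC$ if it starts with $\rh$.

Read the word backwards from time $-1$ and cut it into \textbf{blocks}. When the next letter is $\rF$, the block is the whole excursion it ends; otherwise the block is that single letter. The end of each block is a stopping time for the backward reading, so the blocks are i.i.d. A block is \textbf{primal} if it is $\rh$, $\rH$ or an excursion starting with $\rc$, and \textbf{dual} otherwise. By symmetry, these types are fair coin tosses. The sequence of types, the sequence of primal blocks and the sequence of dual blocks are independent.

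The primal blocks define a random walk $h$ started from $0$. Its step is $-1$ for $\rh$, $+1$ for $\rH$, and $+r$ for an excursion with $r$ unmatched letters. The dual blocks define an independent copy $c$ in the same way. Let $\tau^\rh,\tau^\rc$ be the hitting times of $-1$, and set
\[
\mu_\ell=\Pb(\tau^\rh=\ell+1),\qquad\bar\mu_\ell=\Pb(\tau^\rh>\ell).
\]
Until it hits $-1$, each walk counts the orders of its kind that have been read but whose match has not. So an $\rF$ at time $0$ is matched with the first block that takes one of the two walks to $-1$.

Let $E_{j,k}$ be the event that this block is $\rc$ and is read after exactly $j$ primal and $k$ dual blocks. It means that $j$ of the first $j+k$ blocks are primal, the next block is dual, $\tau^\rc=k+1$ and $\tau^\rh>j$. By independence,
\begin{equation}\label{eq:E}
\Pb(E_{j,k},\,h_j=r)=\binom{j+k}{j}2^{-j-k-1}\mu_k\,\Pb(\tau^\rh>j,\,h_j=r).
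\end{equation}
On $E_{j,k}\cap\{X(0)=\rF\}$, the excursion ending at $0$ has $h_j$ unmatched letters.

\begin{Lem}[Perimeters from blocks]\label{lem:perim}
On $E_{j,k}\cap\{X(0)=\rF\}$, we have $|\mathfrak L|=j+k+1$ and $|\partial\mathfrak K|=k$.
\end{Lem}

\begin{proof}
Follow $\mathfrak L$ backwards from $e_{-1}$. Consider a block occupying an interval $[a,b]$ strictly between $\varphi(0)$ and $0$. If it is a single letter, it is neither an $\rF$ nor the match of one, so its quadrangle is not flipped. If it is an excursion, \eqref{eq:flip} applies. In both cases the loop passes from $e_b$ to $e_{a-1}$ through one triangle, whose colour is the type of the block. It thus reaches $e_{\varphi(0)}$, and closes up through the flipped triangle with sides $\{e_{\varphi(0)},e_{-1}\}$, which is primal. So $\mathfrak L$ crosses $j+1$ primal and $k$ dual triangles.

It remains to see that the finite side of $\mathfrak L$ is the one containing the dual bases. Consecutive edges $e_i$ share an endpoint. Hence $\{e_i:i<\varphi(0)\}$ and $\{e_i:i\ge0\}$ are connected, and neither set is crossed by $\mathfrak L$. Since $X(\varphi(0))=\rc$, they contain the primal endpoints of $e_{\varphi(0)}$ and $e_{-1}$ respectively. Both sets therefore lie on the primal side of $\mathfrak L$, and the dual side is finite.
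\end{proof}

\begin{Prop}[Law of the hitting time]\label{prop:dict}
For all $\ell\ge0$, we have $\mu_\ell=\frac12F_\ell\gamma^{-\ell}$. In particular, $\tau^\rh<\infty$ almost surely.
\end{Prop}

\begin{proof}
A primal block is $\rh$ with probability $\frac12$ and $\rH$ with probability $\frac{1-p}2$. It is an excursion with $r$ unmatched letters with probability $p\sum_{j,k}\Pb(E_{j,k},h_j=r)$. In particular $\mu_0=\frac12$. Write $\Pb_r$ for the law of $h$ started from $r$. The only negative step is $-1$, so the Markov property gives
\[
\Pb_1(\tau^\rh=\ell+1)=\sum_{a+b=\ell-1}\mu_a\mu_b,\qquad
\sum_{r\ge0}\Pb(\tau^\rh>j,\,h_j=r)\,\Pb_r(\tau^\rh=\ell+1)=\mu_{\ell+j}.
\]
Conditioning on the first step and using \eqref{eq:E}, we obtain
\[
\mu_{\ell+1}=\frac{1-p}2\sum_{a+b=\ell-1}\mu_a\mu_b+\frac p2\sum_{j,k\ge0}\binom{j+k}{j}2^{-j-k}\mu_{\ell+j}\mu_k.
\]
Since $(1-p)\gamma^2=4$, $p\gamma^2=2n$ and $2\gamma x_c=1$, this says that $f_\ell=2\gamma^\ell\mu_\ell$ is a fixed point of $\Phi$. Also $\sum_\ell f_\ell\gamma^{-\ell}=2\,\Pb(\tau^\rh<\infty)$ is finite. Proposition~\ref{prop:sum} gives $f=F$ and $\Pb(\tau^\rh<\infty)=1$.
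\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
The blocks are independent of $X(0)$. By Lemma~\ref{lem:perim}, \eqref{eq:E} and the symmetry between the two burgers,
\[
\Pb\big(|\partial\mathfrak K|=k,\ |\mathfrak L|=j+k+1\big)=\binom{j+k}{j}2^{-j-k}\mu_k\bar\mu_j.
\]
Toss a fair coin. Let $N$ be the number of heads before the $(\ell+1)$-th tail, and let $B$ be the number of tails in the first $\ell$ tosses. Then
\[
\Pb(|\partial\mathfrak K|=\ell)=2\mu_\ell\,\Eb[\bar\mu_N],\qquad
\Pb(|\mathfrak L|=\ell+1)=\Eb[\mu_B\,\bar\mu_{\ell-B}].
\]
By Proposition~\ref{prop:dict} and Corollary~\ref{cor:asymp},
\[
\mu_\ell\sim\frac\kappa2\,\ell^{\theta-2},\qquad\bar\mu_\ell=\sum_{k\ge\ell}\mu_k\sim\frac{\kappa}{2(1-\theta)}\,\ell^{\theta-1}.
\]
For each $\varepsilon>0$, the events $|N-\ell|>\varepsilon\ell$ and $|B-\ell/2|>\varepsilon\ell$ have exponentially small probability, by Chernoff's bound. Since $\mu,\bar\mu\le1$, they contribute negligibly to the expectations. Letting $\varepsilon\to0$, we find that the two probabilities are asymptotic to $2\mu_\ell\bar\mu_\ell$ and $\mu_{\lfloor\ell/2\rfloor}\bar\mu_{\lfloor\ell/2\rfloor}$. These are the stated expressions.
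\end{proof}

\section{Decay of the root cluster}\label{sec:decay}

Let $F^{(i)}_\ell$ be the total weight \eqref{eq:twocol} of $\Tb_\ell$ when the boundary has colour $i$, and let $j$ be the other colour. Cutting along the loop of the root triangle gives, for $\ell\ge1$,
\begin{equation}\label{eq:K}
K^{(i)}_\ell=n\,F^{(i)}_\ell\sum_{k\ge0}\binom{\ell-1+k}{k}x_i^\ell x_j^k\,F^{(j)}_k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
The sum rule and $F_0=1$ give $F_k\le\gamma^k$ for all $k$. If $x_1,x_2\le x_c$, then $F^{(1)}_k$ and $F^{(2)}_k$ are at most $F_k$. The binomial series in \eqref{eq:K} then yields
\[
K^{(i)}_\ell\le n\Big(\frac{\gamma x_i}{1-\gamma x_j}\Big)^\ell=n\Big(\frac{x_i}{2x_c-x_j}\Big)^\ell.
\]
On $\mathcal S_q$ we have $x_1+x_2<2x_c$, so the ratio is less than $1$.

At the self-dual point, $F^{(1)}=F^{(2)}=F$. Insert Theorem~\ref{thm:main} in \eqref{eq:K} and sum the binomial series, which converges uniformly because $|x_cy|\le\frac12$ on the cut. This gives
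\[
K^{(i)}_\ell=n\,F_\ell\gamma^{-\ell}\int_{\gamma_-}^{\gamma}\rho(y)\Big(\frac{\gamma}{2\gamma-y}\Big)^\ell\dd y.
\]
By Corollary~\ref{cor:asymp}, and by \eqref{eq:laplace} with $\psi(y)=\gamma/(2\gamma-y)$, this is asymptotic to $n\kappa^2\ell^{2\theta-4}$.
\end{proof}

\end{document}
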